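\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Ev}{\mathsf{Eval}}
\newcommand{\KL}{\mathsf{KL}}

\title{Limits of Constrained Pseudorandom Functions\\ from One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constrained pseudorandom function (PRF) has keys that evaluate the function on the inputs allowed by a predicate and leave it pseudorandom elsewhere. One-way functions suffice for a few simple predicates. Whether they suffice for all circuits, even when only one constrained key is issued, is a long-standing question.

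We answer it negatively for black-box constructions, under a complexity hypothesis. We prove, unconditionally, that any single-key constrained PRF in the random oracle model yields a data structure that decides membership in a union of $m$ forbidden sets, with space nearly linear in $m$ and query time below every power of $m$. Consequently, a black-box construction for all circuits would give circuits of size $2^{(1/2+\alpha)n}\poly(s)$, for every $\alpha>0$, for the satisfiability of circuits with $n$ inputs and $s$ gates. A construction for disjunctions alone would remove the curse of dimensionality from partial match, although conjunctions are known to need only one-way functions. Conversely, we construct constrained PRFs from sparse matrix factorizations. An unconditional separation would therefore have to rule out uniform depth-two linear circuits of polylogarithmic degree for an explicit matrix.
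\end{abstract}

\tableofcontents

\section{Introduction}

Whoever holds the key of a pseudorandom function can compute all of its values, and to everyone else the values look random~\cite{GGM86}. A \emph{constrained} PRF~\cite{BW13,KPTZ13,BGI14} provides keys between these two extremes. The owner of the master key chooses a predicate and derives a key that works only on the inputs satisfying it.

Several kinds of predicates need nothing beyond symmetric cryptography. The tree construction of~\cite{GGM86} supports prefixes, intervals and the removal of a point. One-way functions also suffice for conjunctions and for CNFs of constant width~\cite{DKN20}, and a random oracle suffices for linear equations~\cite{Ser24}. For general predicates, the known constructions use much more structure. Brakerski and Vaikuntanathan~\cite{BV15} handle all circuits from lattice assumptions, and there are constructions for $\mathsf{NC}^1$ from assumptions on groups~\cite{AMN18,CMPR23}. These general constructions are secure against an adversary with a single constrained key.

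In this paper we explain the gap. We show that symmetric techniques meet an obstacle just beyond the predicates they already handle: it is enough to negate a conjunction or a linear equation (Table~\ref{tab}).

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Allowed inputs & Construction from a random oracle\\
\midrule
Prefixes, intervals, all but one point & exists \cite{BW13,KPTZ13,BGI14}\\
A conjunction & exists \cite{DKN20}\\
Solutions of a linear equation & exists \cite{Ser24}\\
\midrule
A disjunction & would give a fast partial match structure\\
Non-solutions of a linear equation & would give a fast point--line incidence structure\\
Any circuit & would give a quadratic speedup for Circuit-SAT\\
\bottomrule
\end{tabular}
\caption{Single-key constrained PRFs. The last three rows are proved in this paper.}
\label{tab}
\end{table}

\subsection{Overall Goal: Separating Constrained PRFs from One-Way Functions}

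We ask whether one-way functions imply single-key constrained PRFs for all circuits by a black-box construction. Following Impagliazzo and Rudich~\cite{IR89}, we study the question in the random oracle model, against adversaries that make polynomially many queries and are otherwise unbounded. This model also covers constructions from collision-resistant or correlation-robust hash functions. We put no restriction on how a construction uses the oracle.

The usual way to separate a primitive from one-way functions is to show that it implies key agreement. That route is blocked here. Bi, Dai and Ma~\cite{BDM26} give an oracle relative to which there is no key agreement, but there are single-key constrained PRFs, even \emph{private} ones whose keys hide the predicate~\cite{BLW17}. They list as open whether one-way functions imply private constrained PRFs for general predicates.

Our results apply to a very weak notion of security. The predicate and one challenge input are fixed in advance. The adversary receives one constrained key, makes no evaluation queries, and must predict one output bit. The results thus also apply to private, adaptively secure and collusion-resistant constrained PRFs.

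\subsection{Our Results}

We identify a predicate with the set $S\subseteq\bits^d$ of inputs that it \emph{forbids}.

\subsubsection*{From Constrained Keys to Data Structures}

Our main theorem is unconditional. It turns a cryptographic scheme into an ordinary data structure, with no oracle, no randomness and no errors.

\begin{theorem}[Informal statement of Corollary~\ref{cor:main}]
Suppose that a class $\cS$ of forbidden sets has a single-key constrained PRF in the random oracle model. Then, for every $\alpha>0$, any $m$ sets of $\cS$ can be stored in $m^{1+\alpha}\poly(d)$ bits so that membership in their union is decided in time $m^{\alpha}\poly(d)$.
\end{theorem}

We think of the master key and the oracle as a memory. To insert a set $S$, we compute a constrained key for $S$ and learn what an adversary holding this key could learn about the oracle. We then draw a new master key consistent with this knowledge, and change a few oracle entries to match. By correctness, the PRF keeps its values outside $S$. By security, its values inside $S$ are drawn afresh. The new memory is again uniformly distributed, so the step can be repeated. After $m$ steps, we test whether $x$ is in the union by comparing the first and the last value of the PRF at $x$.

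Two difficulties remain. First, later steps must not restore a value that an earlier step erased. A direct reduction to security would have to simulate all later steps, and its parameters would depend on themselves. We avoid this by making each step an orthogonal projection. The correlation across one step then bounds the correlation with the entire future. Second, the oracle is exponentially long and is correlated with the changes we record. We replace it by a short table and a hash function that are indistinguishable from it to every query of the data structure.

\subsubsection*{Impossibility Results}

\begin{theorem}[Informal statement of Theorems~\ref{thm:sat}, \ref{thm:ov} and~\ref{thm:lines}]
There is no black-box construction of single-key constrained PRFs from one-way functions
\begin{enumerate}
\item for all circuits, unless Circuit-SAT has circuits of size $2^{(1/2+\alpha)n}\poly(s)$ for every $\alpha>0$;
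\item for disjunctions, unless partial match has data structures with space $m^{1+\alpha}\poly(d)$ and query time $m^\alpha\poly(d)$ for every $\alpha>0$;
\item for the predicates $a_1x_1+a_2x_2+a_3\neq0$, unless the same bounds are achievable for deciding whether a point lies on one of $m$ lines.
\end{enumerate}
\end{theorem}

A construction for all circuits would have all three consequences, so the failure of any one of them excludes it. The first says that classical circuits nearly match the speedup of Grover's algorithm for every search problem.

\subsubsection*{The Need for a Hypothesis}

These separations are conditional, and we do not address non-black-box constructions. Our last result shows what removing the condition would take.

\begin{theorem}[Informal statement of Theorem~\ref{thm:converse}]
Suppose that the incidence matrix of $\cS$ is an efficiently computable product of two sparse matrices over $\mathbb F_2$. Then $\cS$ has a single-key constrained PRF in the random oracle model.
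\end{theorem}

For an $N\times N$ matrix, such a product is a depth-two linear circuit with $N\,\polylog N$ wires. We know of no explicit matrix for which such circuits have been ruled out. The lower bounds we know are of order $N(\log N/\log\log N)^2$~\cite{GHK12}.

\subsection{Related Work}

The closest work is that of Gilboa and Weber~\cite{GW26}. They give a two-way transformation between black-box two-party \emph{function secret sharing} and dynamic data structures for range sums, and they deduce lower bounds on function secret sharing from known lower bounds on data structures. The idea of reading a black-box scheme as a data structure thus appears in their work. In function secret sharing, each key hides the function, and the two evaluations add up to its value on every input. A constrained key may reveal its predicate, and it has no prescribed relation to the master key on forbidden inputs. We know of no way to obtain function secret sharing from constrained PRFs, and our argument uses unpredictability in place of these two properties.

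Our proof uses several known tools. Learning the likely queries of another party, and then sampling a consistent view for it, is the method of Impagliazzo and Rudich~\cite{IR89} and of Barak and Mahmoody~\cite{BM09}. Lemma~\ref{lem:oracle} is a form of the presampling lemma of Unruh~\cite{Unr07} and Coretti et al.~\cite{CDGS18}. We prove it by a potential argument in the style of~\cite{TTV09}. The reduction from satisfiability splits the variables in two, as in~\cite{Wil05}. Gajulapalli et al.~\cite{GGKS26} use non-uniform hypotheses on satisfiability to obtain lower bounds for data structures with unbounded preprocessing. Our construction in Section~\ref{sec:converse} combines puncturable PRFs with the key-shifting idea of~\cite{Ser24}, and it hashes the output as in~\cite{AMN18,Ser24}.

Subexponential algorithms for $k$-SAT have recently been reported; see~\cite[Appendix A.2]{KPS26} for a summary. We do not assume the Exponential Time Hypothesis or its strong form. The usual reduction turns a circuit with $s$ gates into a formula with about $s$ variables, and already for $s=n^2$ the reported bounds are then worse than exhaustive search. These algorithms do remove the evidence for the hardness of partial match that was based on $k$-SAT. We are not aware of any data structure that comes near the bounds stated above.

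\section{Preliminaries}

\paragraph{Oracles.}
An oracle is a function $H:U\to\bits$. For algorithms that run in time $\tau$, we take $U$ to be the set of strings of length at most $\tau$. Longer answers are obtained by appending an index to the query. We treat a list $W$ of query--answer pairs as a partial function with domain $\dom W$. We write $W\subseteq H$ if $H$ agrees with $W$. We write $H[W]$ for the oracle that equals $W$ on $\dom W$ and equals $H$ elsewhere.

\paragraph{Constrained PRFs.}
Let $\cS$ be a class of subsets of $\bits^d$.

\begin{definition}[Scheme]\label{def:scheme}
A \emph{scheme} for $\cS$ consists of three oracle algorithms. The master key is a uniformly random string $r$. The deterministic algorithm $F^H(r,x)$ outputs a bit. The algorithm $\Con^H(r,S;\rho)$ uses random coins $\rho$ and outputs a constrained key $k$. The deterministic algorithm $\Ev^H(k,x)$ outputs a bit. In the following, $H$, $r$ and $\rho$ are uniform and independent.
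\begin{enumerate}
\item The scheme is \emph{$\eta$-correct} if, for all $S\in\cS$ and $x\notin S$,
\[\Pr[\Ev^H(k,x)\ne F^H(r,x)]\le\eta.\]
\item The scheme is \emph{$(T,\eta)$-secure} if, for all $S\in\cS$, all $x\in S$, and every algorithm $A$ that makes at most $T$ queries,
\[\Pr[A^H(k)=F^H(r,x)]\le 1/2+\eta.\]
The algorithm $A$ may depend on $S$ and $x$, and its running time is unbounded.
\end{enumerate}
The scheme has \emph{cost} $\tau$ if $d$, $|r|$ and the three running times are at most $\tau$.
\end{definition}

A single-key constrained PRF in the standard sense gives such a scheme. We let $r$ be the coins of the setup algorithm, which $F$ and $\Con$ rerun. We include any public parameters in $k$, and we keep only the first output bit.

\begin{definition}[Efficient scheme]
Let $\cS=(\cS_d)_{d\ge1}$, where the members of $\cS_d$ are subsets of $\bits^d$ with descriptions of length $\poly(d)$. An \emph{efficient scheme} for $\cS$ is a uniform family of schemes for $\cS_d$, with security parameter $\lambda\ge d$ and cost $\poly(\lambda)$, that has the following property. For every constant $c$, all sufficiently large $\lambda$ and all $d\le\lambda$, the scheme is $\lambda^{-c}$-correct and $(\lambda^c,\lambda^{-c})$-secure.
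\end{definition}

\paragraph{Black-Box Constructions.}
A \emph{fully black-box} construction from one-way functions takes a function $f$ as an oracle and is correct for every $f$. It comes with a reduction that works for every $f$ and every predictor with advantage $1/\poly(\lambda)$. The reduction makes $\poly(\lambda)$ queries to both, and it inverts $f$ with probability $1/\poly(\lambda)$ at an input length between $\lambda^{\Omega(1)}$ and $\poly(\lambda)$.

\begin{claim}\label{clm:bb}
A fully black-box construction for $\cS$ from one-way functions gives an efficient scheme for $\cS$.
\end{claim}
\begin{proof}
Let $f$ be the random length-preserving function defined by $H$. Suppose that a predictor with $\lambda^c$ queries has advantage more than $\lambda^{-c}$. Then, for at least a $\lambda^{-c}$ fraction of the oracles, its advantage is at least $\lambda^{-c}/2$. The reduction therefore inverts a random function on $\lambda^{\Omega(1)}$ bits with probability $1/\poly(\lambda)$, using $\poly(\lambda)$ queries in total. This is impossible for large $\lambda$.
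\end{proof}

\paragraph{Data Structures.}
A \emph{union structure} for $S_1,\dots,S_m\subseteq\bits^d$ is a string from which a fixed deterministic random-access algorithm decides, for every $x$, whether $x\in S_1\cup\dots\cup S_m$. We measure the length of the string and the time of the algorithm. We do not bound the time needed to find the string.

\paragraph{Other Notations.}
We write $\KL(\nu\|\mu)$ for the Kullback--Leibler divergence in nats. By Pinsker's inequality, if the probabilities of an event under $\nu$ and $\mu$ differ by at least $\gamma$, then $\KL(\nu\|\mu)\ge2\gamma^2$.

\section{Building Data Structures from Constrained PRFs}

The goal of this section is to prove the following theorem.

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $\eta=1/(600m)$. Suppose that $\cS$ has a scheme of cost $\tau$ that is $\eta$-correct and $(2\tau^2/\eta^2,\eta)$-secure. Then any $S_1,\dots,S_m\in\cS$ have a union structure with $O(m\tau^5)$ bits and query time $\poly(\tau,\log m)$. Moreover, there is a Boolean circuit of size $m\cdot\poly(\tau,\log m)$ that takes any $2m$ points as input and decides for each of them whether it is in the union.
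\end{theorem}

We use two lemmas. The first encodes the union in a small change to a random oracle.

\begin{lemma}[Encoding a union]\label{lem:chain}
Under the assumptions of Theorem~\ref{thm:main}, there are jointly distributed pairs $(r_0,H_0)$ and $(r_m,H_m)$ with the following properties.
\begin{enumerate}
\item $H_0$ is uniform, and $H_0$ and $H_m$ always differ in at most $2\tau m$ places.
\item If $x\notin\bigcup_jS_j$, then $\Pr[F^{H_0}(r_0,x)\ne F^{H_m}(r_m,x)]\le0.01$.
\item If $x\in\bigcup_jS_j$, then $\Pr[F^{H_0}(r_0,x)\ne F^{H_m}(r_m,x)]\ge0.44$.
\end{enumerate}
\end{lemma}

The second lets us discard most of the oracle.

\begin{lemma}[Replacing the oracle]\label{lem:oracle}
Let $(Z,H)$ be jointly distributed, where $H$ is a uniform oracle and $Z$ takes at most $2^\ell$ values. Let $(A_x)_x$ be a finite family of deterministic algorithms, each making at most $p$ queries, and let $\gamma>0$. There is a partial function $P\subseteq H$, determined by $(Z,H)$, such that $\E|\dom P|\le p\ell/\gamma^2$ and, for every $x$,
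\[
\bigl|\Pr[A_x^H(Z)=1]-\Pr[A_x^{G[P]}(Z)=1]\bigr|\le\gamma .
\]
Here $G$ is a uniform oracle independent of $(Z,H)$.
\end{lemma}

We derive the theorem from the two lemmas, and then prove the lemmas in three steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the pairs of Lemma~\ref{lem:chain}. Let $D$ be the set of places where $H_0$ and $H_m$ differ, and let $Z=(r_0,r_m,D)$. Then $Z$ is described by $\ell=O(m\tau^2)$ bits. Define
\[
A_x^H(Z)=F^H(r_0,x)\oplus F^{H\oplus\mathbf 1_D}(r_m,x).
\]
This algorithm makes at most $p=2\tau$ queries. With the oracle $H_0$, it accepts with probability at most $0.01$ if $x$ is outside the union, and at least $0.44$ if $x$ is inside.

Apply Lemma~\ref{lem:oracle} to $(Z,H_0)$ with $\gamma=0.02$. If $P$ has more than $50p\ell/\gamma^2=O(m\tau^3)$ entries, replace it by the empty function. By Markov's inequality, this happens with probability at most $0.02$.

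Next, identify $U$ with a subset of the field of size $2^{\tau+1}$. Replace $G$ by the function $g$ that outputs the first bit of a random polynomial of degree less than $p$ over this field. The values of $g$ are uniform and $p$-wise independent, so an algorithm with at most $p$ queries has the same output distribution as before. We obtain a random triple $(Z,P,g)$ of $O(m\tau^4)$ bits such that
\[
\Pr[A_x^{g[P]}(Z)=1]\le0.05\ \text{ if }x\notin\textstyle\bigcup_jS_j,
\qquad
\Pr[A_x^{g[P]}(Z)=1]\ge0.40\ \text{ if }x\in\bigcup_jS_j .
\]

Take $16d$ independent triples, and answer ``yes'' if more than a fifth of them accept. By Hoeffding's inequality, the answer for a fixed $x$ is wrong with probability at most $\exp(-2\cdot0.15^2\cdot16d)<2^{-d}$. Hence some choice of triples is correct for every $x\in\bits^d$. We store this choice, which takes $O(md\tau^4)=O(m\tau^5)$ bits.

We keep the entries of all the lists $D$ and $P$ in one sorted table. The remaining data, namely the master keys, the polynomials and a description of the field, take $\poly(\tau)$ bits. A query consists of $\poly(\tau)$ rounds. Each round is a computation of time $\poly(\tau)$ followed by one table lookup. Binary search gives the stated query time.

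For the circuit, we run the $2m$ queries in parallel and hardwire the table. The computations between lookups have total size $m\cdot\poly(\tau)$. To perform one round of lookups, we sort the $2m$ requests together with the table entries, placing each entry before the requests for it. One left-to-right pass copies the stored values to the matching requests, and a second sort returns the requests to their original order. With a sorting network, a round has size $m\cdot\poly(\tau,\log m)$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $\cS=(\cS_d)$ has an efficient scheme. There is a constant $c$ such that the following holds for every $\alpha>0$, all sufficiently large $m$, and all $d$. Any $m$ sets in $\cS_d$ have a union structure with $m^{1+\alpha}d^c$ bits and query time $m^\alpha d^c$. They also have a circuit of size $m^{1+\alpha}d^c$ that answers $2m$ queries.
\end{corollary}
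\begin{proof}
Let the cost of the scheme be $\tau=\lambda^{c_0}$. Choose $c_1$ so that the space and circuit size in Theorem~\ref{thm:main} are at most $m(\tau\log m)^{c_1}$, and the query time is at most $(\tau\log m)^{c_1}$. Put $c=c_0c_1$ and
\[
\lambda=\max\{d,\lceil m^{\alpha/(2c)}\rceil\}.
\]
Since $m\le\lambda^{2c/\alpha}$, both $1/\eta$ and $2\tau^2/\eta^2$ are bounded by a fixed polynomial in $\lambda$. The assumptions of Theorem~\ref{thm:main} therefore hold once $m$ is large. For large $m$ we also have $(\tau\log m)^{c_1}\le m^\alpha d^c$.
\end{proof}

\begin{remark}
Suppose that, for some $b>0$, the scheme is $2^{-\lambda^b}$-correct and $(2^{\lambda^b},2^{-\lambda^b})$-secure. We can then take $\lambda=\max\{d,\lceil(\log m)^{2/b}\rceil\}$, and the factor $m^\alpha$ becomes $\polylog m$.
\end{remark}

\subsection{Step 1: Inserting One Set}

A \emph{state} is a pair $\sigma=(r,H)$. For an input $x$, define
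\[
\varphi_x(\sigma)=(-1)^{F^H(r,x)}.
\]
We insert a set by passing from a state $\sigma$ to a partial description $C$ of it, and then to a new state $\sigma'$ that fits this description.

\begin{lemma}\label{lem:step}
Assume the hypotheses of Theorem~\ref{thm:main}, and let $S\in\cS$. There are randomized maps $\sigma\mapsto C$ and $C\mapsto\sigma'$ such that, for uniform $\sigma$, the following hold.
\begin{enumerate}
\item Given $C$, the states $\sigma$ and $\sigma'$ are independent and identically distributed. In particular, $\sigma'$ is uniform.
\item The oracles of $\sigma$ and $\sigma'$ differ in at most $2\tau$ places.
\item If $x\notin S$, then $\Pr[\varphi_x(\sigma)\ne\varphi_x(\sigma')]\le4\eta$.
\item If $x\in S$, then $\E\bigl[\E[\varphi_x(\sigma)\mid C]^2\bigr]\le6\eta$.
\end{enumerate}
\end{lemma}

Put $\theta=\eta/\tau$. All conditional probabilities in the following description refer to the experiment in which $r$, $H$ and $\rho$ are uniform and independent.

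\begin{description}
\item[From $\sigma$ to $C$:]\leavevmode
\begin{enumerate}
\item Choose $\rho$ and compute $k=\Con^H(r,S;\rho)$. Let $W$ be the query--answer pairs of this computation, and let $\omega=(r,\rho,W)$.
\item\label{it:learn} Start with $V=\emptyset$. As long as some $u\notin\dom V$ satisfies
\[\Pr[u\in\dom W\mid k,V]\ge\theta,\]
query the first such $u$ and add $(u,H(u))$ to $V$.
\item Obtain $O$ from $H$ by replacing its values on $\dom W\setminus\dom V$ with fresh uniform bits. Output $C=(k,V,O)$.
\end{enumerate}
\item[From $C$ to $\sigma'$:] Using fresh randomness, draw $\omega'=(r',\rho',W')$ from the distribution of $\omega$ given $(k,V)$. Output $\sigma'=(r',O[W'])$.
\end{description}

We call item~\ref{it:learn} the \emph{learner}. It is deterministic, and it needs only $k$ and oracle access to $H$. Conditioning on $(k,V)$ therefore means conditioning on the value of the key and on the event $V\subseteq H$. From now on, $V$ denotes the final list of the learner.

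\begin{claim}\label{clm:learner}
The learner makes at most $\tau/\theta$ queries in expectation.
\end{claim}
\begin{proof}
Let $I_t$ indicate that the learner makes a $t$-th query. Let $J_t$ indicate that it does so and that this query lies in $\dom W$. The rule for choosing queries gives $\E J_t\ge\theta\E I_t$. The queries are distinct, so $\sum_tJ_t\le|\dom W|\le\tau$.
\end{proof}

\begin{claim}\label{clm:indep}
We have $H=O[W]$. Given $(k,V)$, the variables $\omega$, $\omega'$ and $O$ are mutually independent.
\end{claim}
\begin{proof}
The oracles $H$ and $O$ differ only within $\dom W$, and $W\subseteq H$. This gives the first statement.

Fix a possible value of $(k,V,\omega)$. This value occurs exactly when the master key and the coins are as listed in $\omega$ and $V\cup W\subseteq H$. Conditioned on it, $H$ is uniform outside $\dom V\cup\dom W$. Hence $O$ is uniform among the oracles that agree with $V$. This distribution does not depend on $\omega$. Finally, $\omega'$ is drawn using only $(k,V)$ and fresh randomness.
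\end{proof}

\begin{claim}\label{clm:miss}
Let $Q\subseteq U$ be a set of size at most $\tau$ that is determined by $(k,V,O,\omega')$. With probability at least $1-\eta$, the oracles $H$ and $O$ agree on $Q$.
\end{claim}
\begin{proof}
The two oracles differ only on $\dom W\setminus\dom V$. Given $(k,V)$, the set $Q$ is independent of $W$, by Claim~\ref{clm:indep}. Since the learner has stopped, each $u\notin\dom V$ lies in $\dom W$ with conditional probability less than $\theta$. A union bound gives $\tau\theta=\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Claim~\ref{clm:indep}, $\omega$ and $\omega'$ are independent and identically distributed given $C$. The states $\sigma=(r,O[W])$ and $\sigma'=(r',O[W'])$ are obtained from them by the same rule. This proves the first item. The two oracles differ only on $\dom W\cup\dom W'$, which proves the second.

Let $x\notin S$. By correctness, $F^H(r,x)=\Ev^H(k,x)$ except with probability $\eta$. Apply Claim~\ref{clm:miss} to the queries of $\Ev^O(k,x)$. It shows that $\Ev^H(k,x)=\Ev^O(k,x)$ except with probability $\eta$. Therefore
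\[
\Pr\bigl[\varphi_x(\sigma)\ne(-1)^{\Ev^O(k,x)}\bigr]\le2\eta.
\]
The pair $(C,\sigma')$ has the same distribution as $(C,\sigma)$, so the same bound holds for $\sigma'$. This proves the third item.

Let $x\in S$, and consider the following adversary $A^H(k)$. It runs the learner, and gives up if the learner needs more than $\tau^2/\eta^2$ queries. Otherwise it draws $\omega'$ and outputs $F^{H[W']}(r',x)$. It makes at most $\tau^2/\eta^2+\tau\le2\tau^2/\eta^2$ queries. By Claim~\ref{clm:learner} and Markov's inequality, it gives up with probability at most $\eta$.

Apply Claim~\ref{clm:miss} to the queries of $F^{O[W']}(r',x)$. Except with probability $\eta$, we have $F^{H[W']}(r',x)=F^{O[W']}(r',x)$. Thus, except with probability $2\eta$, the adversary outputs the value of the PRF at $x$ in the state $\sigma'$. Security gives
\[
\Pr[\varphi_x(\sigma)=\varphi_x(\sigma')]\le1/2+3\eta .
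\]
By the first item,
\[
\E\bigl[\E[\varphi_x(\sigma)\mid C]^2\bigr]=\E[\varphi_x(\sigma)\varphi_x(\sigma')]
=2\Pr[\varphi_x(\sigma)=\varphi_x(\sigma')]-1\le6\eta.\qedhere
\]
\end{proof}

\subsection{Step 2: Inserting Many Sets}

The last item of Lemma~\ref{lem:step} says that $C$ carries almost no information about the old value at a forbidden input. This holds even for an observer who reads all of $O$. We can therefore compose the steps without counting the queries that later steps make.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Start from a uniform state $\sigma_0$. Apply Lemma~\ref{lem:step} to $S_1,\dots,S_m$ in turn, with fresh randomness each time. This gives a Markov chain
\[
\sigma_0\to C_1\to\sigma_1\to C_2\to\dots\to C_m\to\sigma_m .
\]
Write $\sigma_j=(r_j,H_j)$. By induction every $\sigma_j$ is uniform, so Lemma~\ref{lem:step} applies to every step. Each step changes at most $2\tau$ oracle entries, which proves the first item.

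Fix $x$, and write $\varphi_j=\varphi_x(\sigma_j)$. If $x$ lies in none of the sets, then $\Pr[\varphi_0\ne\varphi_m]\le4m\eta=1/150$. This proves the second item.

Otherwise, let $j$ be the first index with $x\in S_j$. Then $\Pr[\varphi_0\ne\varphi_{j-1}]\le4m\eta$. Given $C_j$, the states $\sigma_{j-1}$ and $\sigma_m$ are independent. By the Cauchy--Schwarz inequality,
\[
\E[\varphi_{j-1}\varphi_m]=\E\bigl[\E[\varphi_{j-1}\mid C_j]\cdot\E[\varphi_m\mid C_j]\bigr]\le\sqrt{6\eta}\le0.1 .
\]
Hence $\Pr[\varphi_{j-1}\ne\varphi_m]\ge0.45$, and $\Pr[\varphi_0\ne\varphi_m]\ge0.45-1/150\ge0.44$.
\end{proof}

\subsection{Step 3: Replacing the Oracle}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
For a value $z$ and a partial function $P$, let $\nu_{z,P}$ be the distribution of $H$ given $Z=z$ and $P\subseteq H$. Let $\mu_P$ be the uniform distribution on the oracles that agree with $P$.

Given $(z,H)$, we build $P$ in rounds, starting from $P=\emptyset$. Suppose that, for some $x$, the acceptance probabilities of $A_x(z)$ under $\nu_{z,P}$ and $\mu_P$ differ by more than $\gamma$. We take the first such $x$, run $A_x^H(z)$, and add its query--answer pairs to $P$. If there is no such $x$, we stop. Each round adds at least one entry, since otherwise $P$ would determine the output of $A_x(z)$. The process therefore ends. It is deterministic, so the distribution of $H$ given $z$ and the history of the process is $\nu_{z,P}$ for the current $P$.

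We use $\KL(\nu_{z,P}\|\mu_P)$ as a potential. It is nonnegative. Its initial expectation is the mutual information between $Z$ and $H$, which is at most $\ell\ln2$. Consider a round that extends $P$ to $P'$. By the chain rule,
\[
\KL(\nu_{z,P}\|\mu_P)=\KL(\nu^*\|\mu^*)+\E_{P'\sim\nu^*}\KL(\nu_{z,P'}\|\mu_{P'}),
\]
where $\nu^*$ and $\mu^*$ are the distributions of $P'$ when the oracle is drawn from $\nu_{z,P}$ and from $\mu_P$. The list $P'$ determines the output of $A_x(z)$, so Pinsker's inequality gives $\KL(\nu^*\|\mu^*)\ge2\gamma^2$. Each round thus lowers the potential by at least $2\gamma^2$ in conditional expectation. The expected number of rounds is at most $\ell\ln2/(2\gamma^2)\le\ell/\gamma^2$, and each round adds at most $p$ entries.

Condition on $z$ and the final $P$. Then $H$ has distribution $\nu_{z,P}$ and $G[P]$ has distribution $\mu_P$. By the stopping rule, the two acceptance probabilities differ by at most $\gamma$ for every $x$. Averaging over $(z,P)$ completes the proof.
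\end{proof}

\section{Building Constrained PRFs from Sparse Factorizations}\label{sec:converse}

We now go in the other direction, starting from a linear data structure.

\begin{definition}[Sparse factorization]
A \emph{sparse factorization} of $\cS=(\cS_d)$ consists of two algorithms that run in time $\poly(d)$. They map $S\in\cS_d$ and $x\in\bits^d$ to explicitly listed sets $a(S),b(x)\subseteq\bits^{w}$, where $w=\poly(d)$, such that $x\in S$ if and only if $|a(S)\cap b(x)|$ is odd.
\end{definition}

\begin{theorem}\label{thm:converse}
If $\cS$ has a sparse factorization, then there is a perfectly correct, fully black-box construction of a scheme for $\cS$ from one-way functions. In the random oracle model, it can be strengthened so that all the values on $S$ are jointly pseudorandom given the constrained key.
\end{theorem}

We use puncturable PRFs, which have a fully black-box construction from one-way functions~\cite{HILL99,GGM86,BW13,KPTZ13,BGI14}. This is a family $G_r:\bits^w\to\bits^\lambda$ with the following property. For any set $a$ of polynomial size, one can compute a key $r\{a\}$ that evaluates $G_r$ outside $a$. Given $r\{a\}$, the values of $G_r$ on $a$ are jointly indistinguishable from uniform.

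\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Define $F(r,x)=\bigoplus_{u\in b(x)}G_r(u)$. To constrain the key for $S$, choose a uniform $\Delta\in\bits^\lambda$ and output
\[
k=\Bigl(r\{a(S)\},\ \bigl(u,\,G_r(u)\oplus\Delta\bigr)_{u\in a(S)}\Bigr).
\]
The algorithm $\Ev$ computes the sum that defines $F$, using the listed values at the points of $a(S)$. The result is $F(r,x)$ if $x\notin S$, and it is $F(r,x)\oplus\Delta$ if $x\in S$. This proves correctness.

By the security of the puncturable PRF, we may replace the values of $G_r$ on $a(S)$ by uniform strings. Then $\Delta$ is independent of $k$. For a fixed $x\in S$, the value $F(r,x)=\Ev(k,x)\oplus\Delta$ is therefore uniform given $k$. Keeping its first bit gives the required scheme.

For the stronger property, let the output be $H'(x,F(r,x))$, where $H'$ is a separate part of the oracle. Make the same replacement as above. Compare the resulting experiment with one in which the outputs on $S$ are independent random strings. The two are identical until the adversary queries $H'$ at $(x,\Ev(k,x)\oplus\Delta)$ for some $x\in S$. In the second experiment, its view is independent of $\Delta$. With $T$ queries, this event has probability at most $T2^{-\lambda}$.
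\end{proof}

Thus an unconditional proof that a class has no efficient scheme would also prove that it has no sparse factorization. To our knowledge, this is open for disjunctions, and even for the class of all circuits.

\section{Impossibilities}

We now apply Corollary~\ref{cor:main} to specific classes. By Claim~\ref{clm:bb}, the conclusion of each theorem below follows from any fully black-box construction for that class from one-way functions.

\paragraph{Constraining by Circuits Speeds Up Exhaustive Search.}
Let $\cS_d$ consist of the subsets of $\bits^d$ decided by circuits of size at most $d$. By padding the input, this captures circuits of any polynomial size.

\begin{theorem}\label{thm:sat}
Suppose that the class of circuits has an efficient scheme. Then, for every $\alpha>0$, the satisfiability of circuits with $n$ inputs and size $s\ge n$ is decided by circuits of size $2^{(1/2+\alpha)n}\poly(s)$.
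\end{theorem}
\begin{proof}
Split an assignment as $(y,z)$, where $y\in\bits^{\lfloor n/2\rfloor}$ and $z\in\bits^{\lceil n/2\rceil}$. Let $m=2^{\lfloor n/2\rfloor}$. We read a PRF input as a pair $(\Gamma,z)$, where $\Gamma$ describes a circuit with $n$ inputs and size $s$. For each $y$, define
\[
S_y=\{(\Gamma,z):\Gamma(y,z)=1\}.
\]
A universal circuit of size $\poly(s)$ decides $S_y$. After padding, all these sets belong to $\cS_d$ for some $d=\poly(s)$. They depend only on $n$ and $s$, and not on the instance.

Corollary~\ref{cor:main} gives a circuit of size $m^{1+\alpha}\poly(s)$ that answers $2m$ membership queries to $\bigcup_yS_y$. On input $\Gamma$, we feed it the pairs $(\Gamma,z)$ for all $2^{\lceil n/2\rceil}\le2m$ values of $z$. The circuit $\Gamma$ is satisfiable if and only if one of the answers is positive.
\end{proof}

\paragraph{Constraining by Disjunctions Solves Partial Match.}
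In the \emph{partial match} problem~\cite{Riv76}, we store $m$ strings in $\bits^d$. A query is a pattern in $\{0,1,*\}^d$, and we must decide whether it matches a stored string.

\begin{theorem}\label{thm:ov}
Suppose that there is an efficient scheme whose keys allow the inputs that satisfy a given monotone disjunction. Then, for every $\alpha>0$, partial match has a deterministic data structure with $m^{1+\alpha}\poly(d)$ bits and query time $m^\alpha\poly(d)$.
\end{theorem}
\begin{proof}
Encode a pattern $\pi$ by $x\in\bits^{2d}$, where $x_{i,b}=1$ if and only if $\pi_i=1-b$. A string $v$ fails to match $\pi$ exactly when $\bigvee_{i}x_{i,v_i}=1$. The set forbidden by this disjunction therefore contains $x$ if and only if $v$ matches $\pi$. Apply Corollary~\ref{cor:main} to the sets obtained from the $m$ stored strings.
\end{proof}

The theorem applies to every class that contains the monotone disjunctions. This includes halfspaces, DNFs, CNFs of unbounded width and $\mathsf{NC}^1$.

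\paragraph{Puncturing a Line Solves Point--Line Incidence.}
One-way functions suffice to forbid a point of the plane. A random oracle suffices to forbid everything outside a line~\cite{Ser24}. Forbidding the line itself has the following consequence.

\begin{theorem}\label{thm:lines}
Suppose that there is an efficient scheme whose keys allow the points $x\in\mathbb F_p^2$ with $a_1x_1+a_2x_2+a_3\ne0$, where the input length is $d=2\lceil\log_2p\rceil$. Then, for every $\alpha>0$, any $m$ lines in $\mathbb F_p^2$ can be stored in $m^{1+\alpha}\polylog p$ bits so that we can decide in time $m^\alpha\polylog p$ whether a point lies on one of them.
\end{theorem}
\begin{proof}
Every line is a forbidden set, so this is a special case of Corollary~\ref{cor:main}.
\end{proof}

\begin{thebibliography}{CMPR23}
\small

\bibitem[AMN$^+$18]{AMN18} N.~Attrapadung, T.~Matsuda, R.~Nishimaki, S.~Yamada and T.~Yamakawa. Constrained PRFs for $\mathsf{NC}^1$ in traditional groups. CRYPTO 2018.

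\bibitem[BDM26]{BDM26} M.~Bi, C.~Dai and Y.~Ma. Limits on the power of private constrained PRFs. ITC 2026. Cryptology ePrint Archive 2025/1196.

\bibitem[BGI14]{BGI14} E.~Boyle, S.~Goldwasser and I.~Ivan. Functional signatures and pseudorandom functions. PKC 2014.

\bibitem[BLW17]{BLW17} D.~Boneh, K.~Lewi and D.~J. Wu. Constraining pseudorandom functions privately. PKC 2017.

\bibitem[BM09]{BM09} B.~Barak and M.~Mahmoody-Ghidary. Merkle puzzles are optimal: an $O(n^2)$-query attack on any key exchange from a random oracle. CRYPTO 2009.

\bibitem[BV15]{BV15} Z.~Brakerski and V.~Vaikuntanathan. Constrained key-homomorphic PRFs from standard lattice assumptions. TCC 2015.

\bibitem[BW13]{BW13} D.~Boneh and B.~Waters. Constrained pseudorandom functions and their applications. ASIACRYPT 2013.

\bibitem[CDGS18]{CDGS18} S.~Coretti, Y.~Dodis, S.~Guo and J.~Steinberger. Random oracles and non-uniformity. EUROCRYPT 2018.

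\bibitem[CMPR23]{CMPR23} G.~Couteau, P.~Meyer, A.~Passel\`egue and M.~Riahinia. Constrained pseudorandom functions from homomorphic secret sharing. EUROCRYPT 2023.

\bibitem[DKN$^+$20]{DKN20} A.~Davidson, S.~Katsumata, R.~Nishimaki, S.~Yamada and T.~Yamakawa. Adaptively secure constrained pseudorandom functions in the standard model. CRYPTO 2020.

\bibitem[GGKS26]{GGKS26} K.~Gajulapalli, A.~Golovnev, S.~King and S.~Saraogi. Online orthogonal vectors revisited. arXiv:2605.04798, 2026.

\bibitem[GGM86]{GGM86} O.~Goldreich, S.~Goldwasser and S.~Micali. How to construct random functions. \emph{J. ACM} 33(4), 1986.

\bibitem[GHK$^+$12]{GHK12} A.~G\'al, K.~A. Hansen, M.~Kouck\'y, P.~Pudl\'ak and E.~Viola. Tight bounds on computing error-correcting codes by bounded-depth circuits with arbitrary gates. STOC 2012.

\bibitem[GW26]{GW26} N.~Gilboa and D.~Weber. Lower bounds on FSS from dynamic data structures. ITCS 2026.

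\bibitem[HILL99]{HILL99} J.~H{\aa}stad, R.~Impagliazzo, L.~A. Levin and M.~Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.} 28(4), 1999.

\bibitem[IR89]{IR89} R.~Impagliazzo and S.~Rudich. Limits on the provable consequences of one-way permutations. STOC 1989.

\bibitem[KPS$^+$26]{KPS26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem[KPTZ13]{KPTZ13} A.~Kiayias, S.~Papadopoulos, N.~Triandopoulos and T.~Zacharias. Delegatable pseudorandom functions and applications. CCS 2013.

\bibitem[Riv76]{Riv76} R.~L. Rivest. Partial-match retrieval algorithms. \emph{SIAM J. Comput.} 5(1), 1976.

\bibitem[Ser24]{Ser24} S.~Servan-Schreiber. Constrained pseudorandom functions for inner-product predicates from weaker assumptions. ASIACRYPT 2024.

\bibitem[TTV09]{TTV09} L.~Trevisan, M.~Tulsiani and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. CCC 2009.

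\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. CRYPTO 2007.

\bibitem[Wil05]{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348(2--3), 2005.

\end{thebibliography}
\end{document}
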